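\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\Kt}{Kt}
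\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}
\title{Weil cohomology with values in Kottwitz categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scholze has conjectured that the $\ell$-adic and crystalline cohomology theories of varieties over $\overline{\FF}_p$ are the localizations of one theory with values in representations of the Kottwitz gerbe $\Kt_\QQ$. We prove a weaker form of this unconditionally, for all smooth projective varieties. In it the classical theories are semisimplified in the sense of Andr\'e and Kahn, and $\QQ$ is replaced by a Galois extension with finite local degrees in which any given finite set of primes splits. We determine when the semisimplification can be omitted. We also show that an algebraic extension of $\QQ$ is a field of coefficients for a Weil cohomology over every $\overline{\FF}_p$ if and only if it neutralizes $\Kt_\QQ$.
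\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Context}
Let $\FF$ be an algebraic closure of $\FF_p$. All varieties in this paper are smooth and projective. For a prime $v$ we write $H_v$ for $v$-adic \'etale cohomology if $v\ne p$, and for rational crystalline cohomology if $v=p$.

Serre observed that these theories have no common form over $\QQ$: the endomorphism algebra of a supersingular elliptic curve cannot act on a plane over $\QQ_p$ or over $\RR$. This obstruction disappears if vector spaces are replaced by representations of the gerbes $\Kt_F$ that Kottwitz \cite{Kot} attached to local and global fields. The category $\Rep(\Kt_{\QQ_v})$ is the category of isocrystals, while $\Rep(\Kt_\RR)$ consists of graded spaces that are real in even degrees and quaternionic in odd degrees \cite[Theorems 7.1 and 8.1]{Iak}. The category $\Rep(\Kt_\QQ)$ has a localization functor to each of them.

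\begin{conj}[Scholze {\cite[Conjecture 9.5]{Sch}}]\label{Scholze}
Varieties over $\FF$ admit a Weil cohomology with values in $\Rep(\Kt_\QQ)$ whose localization at each prime $v$ is $H_v$.
\end{conj}

Iakovenko \cite[Section 14]{Iak} deduced this from the full Tate conjecture, using the description of motives over $\FF$ due to Langlands, Rapoport and Milne \cite{LR,Mil94}. The Tate conjecture is needed there to identify the motivic Galois group with an explicit pro-torus. For abelian varieties over finite fields it has recently been obtained from the Hodge conjecture for CM abelian varieties \cite{OAI,Mil26}, but it is open already for surfaces.

For arbitrary varieties, the closest earlier results are the following. Numerical motives over $\FF$ form a Tannakian category \cite{Jan}, which therefore has a fibre functor over $\Qb$. Andr\'e and Kahn \cite{AK1,AK2} showed that each $H_v$ can be modified so as to factor through this category. The modified theory $H_v^\sss$ has the same cohomology groups as $H_v$, but every cycle is replaced by a suitable numerically equivalent one before its class is taken. It equals $H_v$ if homological and numerical equivalence agree. In another direction, Ayoub \cite{Ay} constructed a theory that specializes to all the $H_v$, with coefficients in a large algebra of abstract periods. None of these constructions takes values in a global Kottwitz category.

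\subsection{Summary of contents and main results}
For a field $E\supset\QQ$, let $\Rep(\Kt_\QQ)_E$ be the category of representations of the base change of $\Kt_\QQ$ to $E$. We say that a Galois extension $E/\QQ$ is \emph{locally finite} if every completion $E_w$ is a finite extension of the corresponding $\QQ_v$. Serre's obstruction is still present over such a field if $p$ splits in it.

In Section \ref{SecMotives} we recall the theories $H_v^\sss$. In Section \ref{SecTwist} we show that the functors from motives to $\Rep(\Kt_\QQ)$ with the slopes dictated by Frobenius form a gerbe, of which the $H_v^\sss$ are local points. In Section \ref{SecGlue} we glue local points of an arbitrary tower of gerbes at infinitely many places. This requires no knowledge of the motivic Galois group, and it gives our main result.

\begin{theorem}[Theorem \ref{Main}]\label{MainIntro}
Let $S$ be a finite set of primes. There are a locally finite Galois extension $E/\QQ$, in which the primes of $S$ split completely, and a Weil cohomology for all varieties over $\FF$ with values in $\Rep(\Kt_\QQ)_E$, whose localization at every finite place $w\mid v$ of $E$ is isomorphic to $H_v^\sss\otimes_{\QQ_v}E_w$.
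\end{theorem}

This falls short of Conjecture \ref{Scholze} in three respects: $E$ may have infinite degree, the classical theories are semisimplified, and $E$ need not have a real place. Remark \ref{Sharp} shows that the first defect cannot be removed by an argument that uses only the existence of local realizations. For the second we give an exact criterion, and the third disappears under Grothendieck's standard conjectures.

\begin{theorem}[Theorem \ref{Exact} and Corollary \ref{Standard}]
Theorem \ref{MainIntro} holds with $H_v$ in place of $H_v^\sss$ if and only if the theories $H_v$ have a common form over $\Qb$. Under the standard conjectures this is the case, and $E$ can be taken totally real.
\end{theorem}

Iakovenko constructed fibre functors on $\Rep(\Kt_\QQ)$ over the maximal cyclotomic field, and on its algebraic subcategories over fields $\QQ(\zeta_q)$ \cite[Theorems 9.1 and 13.1]{Iak}. Conjecture \ref{Scholze} therefore predicts Weil cohomologies with cyclotomic coefficients. In Section \ref{SecFields} we prove the first of these predictions, together with a converse.

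\begin{theorem}[Theorem \ref{Fields}]
Let $L$ be an algebraic extension of $\QQ$. There is a Weil cohomology over $\overline{\FF}_p$ with coefficients in $L$ for every $p$ if and only if $\Rep(\Kt_\QQ)$ has a fibre functor over $L$.
\end{theorem}

In Section \ref{SecCyclic} we obtain the second prediction, with $\QQ(\zeta_{4q})$ in place of $\QQ(\zeta_q)$. It follows from a statement about arbitrary gerbes, whose bands need be neither abelian nor connected.

\begin{theorem}[Theorem \ref{Cyclic}]
Let $\cX$ be an algebraic gerbe over a totally imaginary number field $F$. There are a finite set $S$ of finite places and an integer $m\geq1$ such that $\cX$ is neutralized by every cyclic extension of $F$ whose local degrees at $S$ are divisible by $m$.
\end{theorem}

The main tools are the splitting theorem of Andr\'e and Kahn, Moret-Bailly's theorem on totally split points, and Springer's theorems on non-abelian $H^2$. We construct no new algebraic cycles.

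\section{Numerical motives and their local realizations}\label{SecMotives}

A \emph{Weil cohomology with values in} a Tannakian category of characteristic zero is a $\QQ$-linear $\otimes$-functor from Chow motives over $\FF$ to graded objects of that category, with the Koszul sign rule. We require that it place varieties in non-negative degrees and the Lefschetz motive in degree $2$.

\subsection{The action of the Weil number pro-torus}
Let $W$ be the group of germs of Weil numbers. It is the colimit of the groups of Weil $q$-numbers, for $q$ a power of $p$, along the maps sending a Weil $q$-number $\pi$ to the Weil $q^k$-number $\pi^k$. Let $P$ be the pro-torus over $\QQ$ with character group $W$.

An \emph{action of $P$} on a $\QQ$-linear $\otimes$-category is a family of decompositions
\[
1=\sum_{\pi\in W}e_\pi\quad\text{in }\End(M)\otimes\Qb
\]
into orthogonal idempotents, almost all zero, which is Galois equivariant, natural in $M$ and compatible with tensor products. The group $P$ then acts by $\otimes$-automorphisms on every $\QQ$-linear $\otimes$-functor from this category to vector bundles.

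Let $\cA$ be the pseudo-abelian category of motives over $\FF$ in which a cycle is zero when its class vanishes in $H_v$ for every prime $v$. For the crystalline cycle map see \cite{GM}.

\begin{lemma}\label{Frobenius}
Frobenius defines an action of $P$ on $\cA$. Every object of $\cA$ is finite-dimensional in the sense of Kimura.
\end{lemma}
\begin{proof}
Let $Y$ be a variety with a model over $\FF_q$, and let $\Phi$ be the Frobenius endomorphism of $h(Y)$. By the theorems of Deligne and Katz--Messing \cite{KM}, the characteristic polynomial of $\Phi$ on $H^i_v(Y)$ is rational and independent of $v$, and its roots are Weil $q$-numbers of weight $i$. The product of these polynomials annihilates $\Phi$ in $\cA$.

Let $e_\pi$ be the sum of the spectral idempotents of $\Qb[\Phi]$ for the eigenvalues with germ $\pi$. On $h(Y)(r)$ use $q^{-r}\Phi$ instead. These idempotents do not change when $\FF_q$ is enlarged. They are natural because every correspondence is defined over a finite field, and they are compatible with products and with the Galois action.

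The sum of the $e_\pi$ of weight $i$ is rational and induces the $i$th K\"unneth projector in every $H_v$. The Betti numbers do not depend on $v$. Hence a suitable exterior power of the even part of $h(Y)$, and a suitable symmetric power of its odd part, have zero realization for all $v$. They are therefore zero in $\cA$.
\end{proof}

\subsection{Semisimplification}
Let $\cN$ be the ideal of numerically trivial morphisms in $\cA$. We use the following theorem, which was also obtained by O'Sullivan.

\begin{theorem}[Andr\'e--Kahn {\cite[Introduction, Th\'eor\`emes 1 and 2]{AK1}}]\label{AK}
Consider a pseudo-abelian rigid $\QQ$-linear $\otimes$-category with $\End(1)=\QQ$, all of whose objects are finite-dimensional in the sense of Kimura. The numerically trivial endomorphisms of any object form a nilpotent ideal. The quotient by the numerically trivial morphisms is semisimple, and it is Tannakian after the usual change of signs in the commutativity constraint. The projection onto this quotient has a symmetric monoidal section, unique up to $\otimes$-isomorphism.
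\end{theorem}

Thus $\cA/\cN$ is the category of numerical motives. We denote it by $\cM$ once the signs have been changed. It inherits the action of $P$. Fix a section $s\colon\cA/\cN\to\cA$.

\begin{definition}
The \emph{semisimplification} of $H_v$ is the Weil cohomology $H_v^\sss=H_v\circ s$.
\end{definition}

Since $s$ is the identity on objects, $H_v^\sss(Y)=H_v(Y)$ as a graded vector space, or as a graded isocrystal if $v=p$. On any full subcategory on which $\cN$ vanishes, the two functors coincide.

\begin{lemma}\label{Equivariant}
The section $s$ commutes with the action of $P$. In particular it preserves weights.
\end{lemma}
\begin{proof}
Write $\bar e_\pi$ for the image of $e_\pi$ modulo $\cN$. The idempotents $e_\pi$ and $s(\bar e_\pi)$ commute, because $e_\pi$ is central. Their difference lies in the nilpotent ideal $\cN(M,M)\otimes\Qb$, so they are equal.
\end{proof}

\section{The gerbe of realizations in a Kottwitz category}\label{SecTwist}

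Gerbes are taken for the fpqc topology, over fields of characteristic zero. A gerbe is \emph{algebraic} if its automorphism groups are affine and of finite type. A \emph{tower} over a field $k$ is a sequence of algebraic gerbes
\[
\cdots\to\cX_2\to\cX_1\to\cX_0=\Spec k
\]
whose transition maps are faithfully flat on automorphism groups. A \emph{point} of the tower is a sequence of points $x_n$ of $\cX_n$, together with isomorphisms between the image of $x_{n+1}$ and $x_n$. In this section we express the functors that we are looking for as points of a tower.

\subsection{The Kottwitz gerbe}
We recall what we need from \cite{Kot} and \cite[Sections 4, 12.6 and 14.2]{Iak}. The band of $\Kt_\QQ$ is the pro-torus $\DD$ with character group $\varinjlim_K\ZZ[V_K]_0$. Here $K$ runs through the finite Galois extensions of $\QQ$, and $\ZZ[V_K]_0$ consists of the finite sums $\sum n_ww$ of places of $K$ with $\sum n_w=0$. The band $\DD_v$ of $\Kt_{\QQ_v}$ has character group $\QQ$ if $v$ is a prime, and $\frac12\ZZ$ if $v=\infty$.

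Fix embeddings $\Qb\to\Qb_v$, and let $\dot v$ be the place of $K$ that they induce. The localization functors are pullbacks along morphisms
\[
\xi_v\colon\Kt_{\QQ_v}\to\Kt_\QQ\times\Spec\QQ_v,
\]
which we also fix. The morphism $\xi_v$ is banded by the homomorphism $\mu_v\colon\DD_v\to\DD_{\QQ_v}$ dual to $\sum n_ww\mapsto n_{\dot v}/[K_{\dot v}:\QQ_v]$. As in \cite{Iak}, the character $\lambda$ of $\DD_p$ corresponds to isocrystals of slope $\lambda$. With the opposite convention, one should invert the homomorphism $\nu$ defined next.

For a Weil $q$-number $\pi\in K$ define $n_w$ by $\|\pi\|_w=q^{-n_w}$. These numbers are integers when $K$ is large enough, and their sum is zero by the product formula. The map $\pi\mapsto\sum n_ww$ is dual to a homomorphism $\nu\colon\DD\to P$. Put $\nu_v=\nu\circ\mu_v$. On a germ $\pi$ of weight $i$, the dual of $\nu_v$ takes the value
\begin{equation}\label{Slopes}
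0\quad(v\ne p,\infty),\qquad \frac{\ord_p\pi}{\ord_pq}\quad(v=p),\qquad -\frac i2\quad(v=\infty).
\end{equation}

\subsection{Twisting by a central homomorphism}
Let $\cT$ be a Tannakian category over $\QQ$ with an action of $P$, and let $\cG$ be its gerbe of fibre functors. Let $\cE$ be a gerbe over a field $k$, banded by a pro-torus $D$, and let $\lambda\colon D\to P_k$ be a homomorphism. For a $k$-algebra $R$ let $\Rep(\cE)_R$ be the category of vector bundles on $\cE\times\Spec R$. The band $D$ acts on each of its objects.

An exact $\otimes$-functor $h\colon\cT\to\Rep(\cE)_R$ is \emph{banded by $\lambda$} if, for every $M$, the action of $D$ on $h(M)$ is obtained through $\lambda$ from the action of $P$ on $M$. These functors and their $\otimes$-isomorphisms form an fpqc stack $\HOM_\lambda(\cE,\cG)$ over $k$. This is a case of Giraud's construction \cite[IV.2]{Gir}, which is used in \cite[Section 6]{Iak} to study $B(F,G)$. The point here is that $\lambda$ is central.

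\begin{lemma}\label{Twist}
The stack $\HOM_\lambda(\cE,\cG)$ is fpqc locally equivalent to $\cG_k$, naturally in $\cT$. If $\xi\colon\cE'\to\cE$ is a morphism of such gerbes, banded by $\mu\colon D'\to D$, then
\[
\xi^*\colon\HOM_\lambda(\cE,\cG)\to\HOM_{\lambda\mu}(\cE',\cG)
\]
is an equivalence.
\end{lemma}
\begin{proof}
After a faithfully flat base change $\cE$ has a point $y$, and $\Rep(\cE)_R$ becomes the category of finite projective $R$-modules with an action of $D$. A functor banded by $\lambda$ is then a fibre functor together with an action of $D$ that is prescribed in advance. The prescribed action is natural and compatible with tensor products, and every isomorphism of fibre functors respects it. Hence $y^*$ is an equivalence from $\HOM_\lambda(\cE,\cG)$ to $\cG$.

The second assertion is local. Choose a point $y'$ of $\cE'$ and take $y=\xi(y')$. Then $y'^*\xi^*=y^*$, and both $y^*$ and $y'^*$ are equivalences.
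\end{proof}

We call $\cT$ \emph{countably generated} if it is the union of an increasing sequence of full Tannakian subcategories $\cT_n$, closed under subquotients, each of which has a $\otimes$-generator. We take $\cT_0$ to be generated by $1$. The category $\cM$ is countably generated, since there are only countably many varieties over $\FF$ up to isomorphism.

The gerbes $\cG_n$ of the categories $\cT_n$ form a tower \cite[Propositions 2.20 and 2.21]{DM}. The conditions defining a tower are fpqc local, so Lemma \ref{Twist} gives the following.

\begin{propos}\label{Tower}
Let $\cT$ be countably generated. The stacks $\cX_n=\HOM_\nu(\Kt_\QQ,\cG_n)$ form a tower over $\QQ$. Its points over a field $E$ are the functors $\cT\to\Rep(\Kt_\QQ)_E$ banded by $\nu$. If $E$ is an extension of $\QQ_v$, then $\xi_v^*$ identifies the groupoid of these points with the groupoid of functors $\cT\to\Rep(\Kt_{\QQ_v})_E$ banded by $\nu_v$.
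\end{propos}

\subsection{The local points}
For $\ell\ne p$ we regard $\QQ_\ell$-vector spaces as isocrystals of slope zero. Forgetting the cohomological degree, we may then view $H_v^\sss$, for every prime $v$, as a $\otimes$-functor $\cM\to\Rep(\Kt_{\QQ_v})$. It is exact because $\cM$ is semisimple.

\begin{lemma}\label{LocalPoints}
On $H_v(M)$ and on $H_v^\sss(M)$, the band $\DD_v$ acts through $\nu_v$.
\end{lemma}
\begin{proof}
By Lemma \ref{Equivariant} it suffices to treat $H_v$. For $v\ne p$ both actions are trivial by \eqref{Slopes}. Let $v=p$, and let $Y$ have a model over $\FF_q$. By Manin's theorem, the part of slope $\lambda$ of $H_p(Y)$ is the part on which the eigenvalues of $\Phi$ have valuation $\lambda\ord_pq$. This is the action described by \eqref{Slopes}.
\end{proof}

\section{Gluing local points of a tower}\label{SecGlue}

In this section we prove the following.

\begin{theorem}\label{Glue}
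Let $(\cX_n)$ be a tower over $\QQ$, let $\Sigma$ be any set of places of $\QQ$, and let $S\subset\Sigma$ be finite. For every $v\in\Sigma$ let $x^v$ be a point of the tower over $\QQ_v$. Then there are a Galois extension $E/\QQ$ and a point $x$ of the tower over $E$ such that:
\begin{itemize}
\item every place in $S$ splits completely in $E$;
\item for every place $w$ of $E$ above a place $v\in\Sigma$, the extension $E_w/\QQ_v$ is finite, and $x$ is isomorphic to $x^v$ over $E_w$.
\end{itemize}
\end{theorem}

It would not be enough to find an isomorphism over $E_w$ at each level separately, because the sets of such isomorphisms can have empty inverse limit. We therefore construct the points and the isomorphisms together, by working in the fibres of the tower.

\subsection{One gerbe and finitely many places}

\begin{theorem}[Moret-Bailly {\cite[Th\'eor\`eme 1.3]{MB1}}]\label{MB}
Let $Y$ be a smooth, geometrically connected, quasi-projective scheme over a number field $F$. Let $T$ be a finite set of places of $F$, and let $\Omega_w\subset Y(F_w)$ be non-empty and open for each $w\in T$. There are a finite Galois extension $F'/F$, in which all places of $T$ split completely, and a point of $Y(F')$ whose image under every $F$-embedding $F'\to F_w$, for $w\in T$, lies in $\Omega_w$.
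\end{theorem}

Moret-Bailly has also treated algebraic stacks \cite{MB2}. For gerbes the reduction to Theorem \ref{MB} is short, and we include it.

\begin{lemma}\label{Presentation}
An algebraic gerbe $\cX$ over a field $k$ has the form $[Y/\GL_N]$, where $Y$ is a homogeneous space under $\GL_N$ over $k$.
\end{lemma}
\begin{proof}
By Tannakian duality, $\cX$ carries a vector bundle on which its automorphism groups act faithfully, and it has a point over a finite Galois extension $k'/k$ \cite[6.20]{Del}. Let $Y$ be the sheaf of frames of this bundle, so that $\cX=[Y/\GL_N]$. Over $k'$ the sheaf $Y$ is the quotient of $\GL_N$ by a closed subgroup. This quotient is quasi-projective, so it descends to $k$.
\end{proof}

\begin{lemma}\label{OneGerbe}
Let $\cX$ be an algebraic gerbe over a number field $F$. Let $T$ be a finite set of places, and let $y_w\in\cX(F_w)$ for $w\in T$. There are a finite extension $F'/F$, in which all places of $T$ split completely, and a point $y\in\cX(F')$ that is isomorphic to $y_w$ over $F'_{w'}=F_w$ for all $w'\mid w\in T$.
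\end{lemma}
\begin{proof}
Write $\cX=[Y/\GL_N]$. By Hilbert's Theorem 90 each $y_w$ lifts to $Y(F_w)$. Let $\Omega_w$ be the $\GL_N(F_w)$-orbit of a lift. It is open because the orbit map is smooth. Now apply Theorem \ref{MB}.
\end{proof}

\begin{lemma}\label{Krasner}
Let $T$ be a finite set of places of $\QQ$, let $v\notin T$, and let $\Lambda/\QQ_v$ be a finite Galois extension. There is a finite Galois extension of $\QQ$ in which all places of $T$ split completely and whose completions above $v$ contain $\Lambda$.
\end{lemma}
\begin{proof}
By weak approximation, choose a monic rational polynomial that is close at $v$ to the minimal polynomial of a generator of $\Lambda$, and close at each place of $T$ to a product of distinct linear factors. By Krasner's lemma its splitting field has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{Glue}}
Write $\Sigma$ as an increasing union of finite sets $T_n$ with $T_0=S$, and write $x^v=(x_n^v)$. We construct, by induction on $n$, a finite Galois extension $E_n/\QQ$, a point $x_n\in\cX_n(E_n)$, and isomorphisms
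\[
\alpha_{n,w}\colon x_n\xrightarrow{\ \sim\ }x_n^v\quad\text{over }E_{n,w},\qquad\text{for all }w\mid v\in T_n.
\]
We require three compatibilities:
\begin{enumerate}
\item $E_n\subset E_{n+1}$, and the places of $E_n$ above $T_n$ split completely in $E_{n+1}$;
\item the image of $x_{n+1}$ in $\cX_n(E_{n+1})$ is identified with $x_n$;
\item under this identification $\alpha_{n+1,w'}$ induces $\alpha_{n,w}$, for $w'\mid w\mid v\in T_n$.
\end{enumerate}
For $n=0$ take $E_0=\QQ$.

Suppose that the data are given at level $n$. Consider the fibre
\[
\cF=\cX_{n+1}\times_{\cX_n,\,x_n}\Spec E_n .
\]
Since the transition map is faithfully flat on automorphism groups, $\cF$ is an algebraic gerbe over $E_n$, with the kernels as automorphism groups. For $w\mid v\in T_n$, the pair $(x^v_{n+1},\alpha_{n,w})$ is a point of $\cF$ over $E_{n,w}$.

Apply Lemma \ref{OneGerbe} to these points. We obtain an extension $E'/E_n$, split above $T_n$, and a point of $\cF(E')$. This is a point $x_{n+1}\in\cX_{n+1}(E')$ together with an identification as in (2). We also obtain local isomorphisms in $\cF$, and an isomorphism in $\cF$ is precisely an $\alpha_{n+1,w'}$ satisfying (3).

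It remains to treat the places $v\in T_{n+1}\setminus T_n$. For each place $w'\mid v$ of $E'$, the scheme of isomorphisms between $x_{n+1}$ and $x^v_{n+1}$ over $E'_{w'}$ is non-empty and of finite type. It therefore has a point over a finite extension. Choose a finite Galois extension $\Lambda_v/\QQ_v$ containing these finitely many extensions, and apply Lemma \ref{Krasner} to $T_n$ and $\Lambda_v$.

Let $E_{n+1}$ be the compositum of the resulting fields and of all conjugates of $E'$. As $E_n$ is Galois over $\QQ$, the places of $E_n$ above $T_n$ split completely in each conjugate of $E'$. So (1) holds. Above $T_n$ we define $\alpha_{n+1,w'}$ by base change from $E'$. Above the new places an isomorphism now exists, and we choose any one. This completes the induction.

Put $E=\bigcup E_n$ and $x=(x_n)$. Let $w$ be a place of $E$ above $v\in T_{n_0}$. By (1) we have $E_{n,w}=E_{n_0,w}$ for all $n\geq n_0$. Hence $E_w$ is finite over $\QQ_v$, and it equals $\QQ_v$ if $v\in S$. By (3), the $\alpha_{n,w}$ with $n\ge n_0$ define an isomorphism between $x$ and $x^v$ over $E_w$.\qed

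\begin{remark}\label{Sharp}
In general $E$ cannot be a number field, even for the gerbe of $\mu_2$-torsors. Enumerate the pairs $(E_j,d_j)$ consisting of a number field and an element $d_j\in E_j^\times$. Choose distinct odd primes $v_j$ that split completely in $E_j(\sqrt{d_j})$. Let $x^{v_j}$ be the class of a non-square unit, and let the other $x^v$ be trivial. Then $d_j$ fails to match $x^{v_j}$, for every $j$. Descending Theorem \ref{MainIntro} to $\QQ$ thus requires a global constraint on the family $(H_v^\sss)_v$, which we do not provide.
\end{remark}

\section{The cohomology theory}\label{SecMain}

For a locally finite Galois extension $E/\QQ$ and a place $w\mid v$ of $E$, let
\[
\Loc_w\colon\Rep(\Kt_\QQ)_E\to\Rep(\Kt_{\QQ_v})_{E_w}
\]
be base change to $E_w$ followed by $\xi_v^*$. If $v$ is a prime, its target is the category of isocrystals with coefficients in $E_w$. Proposition \ref{Tower} and Theorem \ref{Glue} combine to give the following.

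\begin{propos}\label{General}
Let $\cT$ be a countably generated Tannakian category over $\QQ$ with an action of $P$. Let $\Sigma$ be a set of places containing all primes, and let $S\subset\Sigma$ be finite. For $v\in\Sigma$ let $h_v\colon\cT\to\Rep(\Kt_{\QQ_v})$ be banded by $\nu_v$. Then there are a locally finite Galois extension $E/\QQ$, split at $S$, and a functor $h\colon\cT\to\Rep(\Kt_\QQ)_E$ banded by $\nu$, such that
\[
\Loc_w\circ h\simeq h_v\otimes E_w\qquad\text{for all }w\mid v\in\Sigma.
\]
\end{propos}

\subsection{The unconditional statement}

\begin{theorem}\label{Main}
Let $S$ be a finite set of primes. There are a locally finite Galois extension $E/\QQ$, split at $S$, and a Weil cohomology $H_{\Kt}$ over $\FF$ with values in $\Rep(\Kt_\QQ)_E$, such that
\[
\Loc_w\circ H_{\Kt}\simeq H_v^\sss\otimes_{\QQ_v}E_w
\]
as Weil cohomologies, for every finite place $w\mid v$ of $E$. A cycle has zero class in $H_{\Kt}$ if and only if it is numerically trivial.
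\end{theorem}
\begin{proof}
By Lemma \ref{LocalPoints}, Proposition \ref{General} applies to $\cT=\cM$ and $h_v=H_v^\sss$. For a Chow motive $M$, let $H^i_{\Kt}(M)$ be the value of $h$ on the part of weight $i$ of the image of $M$ in $\cM$. Undoing the change of signs in $\cM$ gives the Koszul rule, so $H_{\Kt}$ is a Weil cohomology. The comparison isomorphisms preserve degrees by Lemma \ref{Equivariant}. The last assertion holds because an exact $\otimes$-functor between Tannakian categories is faithful.
\end{proof}

\subsection{Omitting the semisimplification}
We say that the theories $H_v$ \emph{have a common form over $\Qb$} if there is a Weil cohomology $\bar H$ with coefficients in $\Qb$ with the following property. For every prime $v$ and every embedding of $\Qb$ into an extension $\Omega$ of the field of coefficients of $H_v$, the theories $\bar H\otimes\Omega$ and $H_v\otimes\Omega$ become isomorphic over an extension of $\Omega$. This condition involves neither isocrystals nor gerbes.

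\begin{theorem}\label{Exact}
Theorem \ref{Main}, without its last sentence, holds with $H_v$ in place of $H_v^\sss$ if and only if the theories $H_v$ have a common form over $\Qb$.
\end{theorem}
\begin{proof}
Suppose that a theory $H_{\Kt}$ with localizations $H_v\otimes E_w$ exists. Let $\bar H$ be its pullback along a point $y\in\Kt_\QQ(\Qb)$, which exists by \cite[Theorem 9.1]{Iak}. An embedding $\Qb\to\Omega$ as above determines a place $w\mid v$ of $E$ and an embedding $E_w\to\Omega$. The theory $H_v\otimes\Omega$ is then the pullback of $H_{\Kt}$ along another point of $\Kt_\QQ(\Omega)$. Any two such points become isomorphic over an extension of $\Omega$. Thus $\bar H$ is a common form.

Conversely, let $\bar H$ be a common form. It factors through $\cA$. After the change of signs we view it as a $\otimes$-functor from $\cA$ to ungraded vector spaces. The $\otimes$-isomorphisms between its two pullbacks to $\Qb\otimes_\QQ\Qb$ are represented by an affine groupoid scheme. This scheme is flat over $\Qb\otimes_\QQ\Qb$, as is every module over that ring. Its fibres are non-empty, since all Galois conjugates of $\bar H$ become isomorphic to $H_\ell$ for any fixed $\ell\ne p$. Hence the groupoid is transitive.

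By \cite[Th\'eor\`eme 1.12]{Del}, its representations form a Tannakian category $\cT$ over $\QQ$. The gerbe $\cG$ of $\cT$ is the stack of $\otimes$-functors on $\cA$ that are fpqc locally isomorphic to $\bar H$. Evaluation defines a $\otimes$-functor $\cA\to\cT$. The group of $\otimes$-automorphisms of $\bar H$ acts faithfully on the family of spaces $\bar H(M)$, so the image of $\cA$ generates $\cT$. In particular $\cT$ is countably generated.

By Lemma \ref{Frobenius}, $P$ acts on every point of $\cG$, compatibly with all isomorphisms. It therefore acts on $\cT$. By hypothesis, the pullback of $H_v$ to a point of $\Kt_{\QQ_v}$ is locally isomorphic to $\bar H$. Thus $H_v$ defines a morphism $\Kt_{\QQ_v}\to\cG$, and so extends to an exact $\otimes$-functor $h_v$ on $\cT$. This functor is banded by $\nu_v$: the condition can be checked on generators, where it is Lemma \ref{LocalPoints}. We conclude by applying Proposition \ref{General} and composing with $\cA\to\cT$.
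\end{proof}

\subsection{The real place}
Suppose that there is a $\otimes$-functor $\cM\to\Rep(\Kt_\RR)$ that sends motives of weight $i$ to spaces of degree $i$. Reversing the grading gives a functor banded by $\nu_\infty$. We may then include $\infty$ in both $\Sigma$ and $S$, and the field $E$ of Theorem \ref{Main} becomes totally real.

\begin{cor}\label{Standard}
Assume the Hodge standard conjecture over $\FF$, and assume that homological equivalence for each $H_v$ agrees with numerical equivalence. Then Conjecture \ref{Scholze} holds after base change to a totally real, locally finite Galois extension of $\QQ$, which can be chosen to be split at any given finite set of primes.
\end{cor}
\begin{proof}
We have $\cN=0$, so $H_v^\sss=H_v$. The Hodge standard conjecture makes $\cM\otimes\RR$ a polarized Tate triple. It therefore has a functor to $\Rep(\Kt_\RR)$ as above, by \cite[Theorem 5.20]{DM}; see also \cite[Section 1]{Mil94}.
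\end{proof}

\section{Fields of coefficients}\label{SecFields}

In this section we show that the Kottwitz gerbe is the only obstruction to a field of coefficients that serves in all positive characteristics. Local degrees of infinite extensions are understood as supernatural numbers. For related questions under the Tate conjecture, see \cite{Mil06}.

\begin{theorem}\label{Fields}
For an algebraic extension $L/\QQ$ the following are equivalent.
\begin{enumerate}
\item For every prime $p$, there is a Weil cohomology over $\overline{\FF}_p$ with coefficients in $L$.
\item The category $\Rep(\Kt_\QQ)$ has a fibre functor over $L$.
\item The field $L$ is totally imaginary, and its local degree at every finite place is divisible by every positive integer.
\end{enumerate}
\end{theorem}

For example, these conditions hold for the maximal cyclotomic field. They already hold for the cyclotomic $\widehat\ZZ$-extension of $\QQ(i)$.

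\subsection{Sufficiency of the local conditions}
Assume (3). Then $L$ has cohomological dimension at most $1$ \cite[II.3.3, Proposition 9]{Ser}, and (2) is proved in \cite[Section 9]{Iak}.

Over such a field, every homogeneous space under a connected linear group has a rational point, by a theorem of Springer \cite[III.2.4]{Ser}. By Lemma \ref{Presentation}, every algebraic gerbe over $L$ has a point. Applying this successively to the fibres of the tower of gerbes of $\cM$, we obtain a fibre functor on $\cM$ over $L$. Graded by weight, it is a Weil cohomology. This proves (1).

\subsection{Necessity of the local conditions}
Assume (2). By the Tate--Nakayama isomorphism \cite{Tate}, every element of $\Br(\QQ)$ is the image of the class of $\Kt_\QQ$ under a rational character of $\DD$. Hence $L$ splits every element of $\Br(\QQ)$. The invariant of a Brauer class at any one place can be prescribed freely, and (3) follows.

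Assume (1). We use Serre's argument. For an abelian variety $A$ over $\overline{\FF}_p$, the realization of the Chow motive $h^1(A)$ is a module over $\End(A)\otimes L$. Its dimension is $2\dim A$, because the symmetric powers of $h^1(A)$ vanish above that degree and are invertible in that degree \cite{Kun}. Taking for $A$ a supersingular elliptic curve, we see that $L$ is totally imaginary.

Now let $n\geq3$. Choose an imaginary quadratic field $K$ in which $p=\mathfrak p\bar{\mathfrak p}$ splits, and write $\mathfrak p^h=(a)$. Then $a\bar a^{\,n-1}$ is a Weil $p^{hn}$-number. By Honda--Tate theory it defines an abelian variety of dimension $n$ whose endomorphism algebra $D$ is central of degree $n$ over $K$, with invariants $\pm1/n$ at $\mathfrak p$ and $\bar{\mathfrak p}$.

Since $D\otimes_\QQ L$ has a module of dimension $2n$ over $L$, the algebra $D\otimes_KL'$ has index at most $2$ for some field factor $L'$ of $K\otimes_\QQ L$. Every place $w\mid p$ of $L$ extends to $L'$ with the same local degree, because $p$ splits in $K$. Therefore $n$ divides $2[L_w:\QQ_p]$. As $n$ and $p$ are arbitrary, (3) follows.\qed

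\begin{remark}
For a single $p$, much smaller local degrees suffice. Apply Theorem \ref{Glue} to the tower of gerbes of $\cM$ itself, with $\Sigma$ the set of primes different from $p$. We obtain a Weil cohomology with coefficients in an algebraic extension of $\QQ$ whose completions at the finite places prime to $p$ are local fields, and which induces all the theories $H_\ell^\sss$. Together with the supersingular elliptic curve, this shows that for a finite set $S$ of places, the field of totally $S$-adic algebraic numbers is a field of coefficients over $\FF$ if and only if $S$ contains neither $p$ nor $\infty$.
\end{remark}

\section{Cyclic splitting fields}\label{SecCyclic}

In this section we prove a version at finite level of the result of Springer used above.

\begin{theorem}\label{Cyclic}
Let $\cX$ be an algebraic gerbe over a totally imaginary number field $F$. There are a non-empty finite set $S$ of finite places of $F$ and an integer $m\geq1$ with the following property. If $L/F$ is a finite cyclic extension whose local degrees at $S$ are divisible by $m$, then $\cX(L)\ne\emptyset$.
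\end{theorem}

We reduce to an embedding problem and solve it one abelian layer at a time, while climbing the subfields of $L$. As in the method of Scholz and Reichardt, the difficulty is to control the ramification introduced at each step. We confine it to places that do not split in the remaining part of $L$. We write $\Gamma_k$ for the absolute Galois group of a field $k$.

\subsection{Reduction to an embedding problem}
By \cite[Theorem 3.4]{Spr}, $\cX$ receives a morphism from a gerbe with finite nilpotent band. The latter is described by an extension of finite groups
\[
1\to N\to G\to\Gal(K/F)\to1
\]
with $N$ nilpotent. It has a point over $L$ if $\Gamma_L\to\Gal(K/F)$ lifts to $G$. We may enlarge $K$ so that it contains the roots of unity of order $|N|$.

The group $G$ is the fibre product over $\Gal(K/F)$ of extensions whose kernels are the Sylow subgroups of $N$. It suffices to solve the problem for the Sylow $l$-subgroup over the maximal $l$-extension of $F$ inside $L$. We may therefore assume that $N$ and $\Gal(L/F)$ are $l$-groups.

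Let $n$ be the largest power of $l$ dividing $|G|$, and let $N=N_0\supset\dots\supset N_r=1$ be the derived series. Let $S$ consist of the places that divide $l$ or ramify in $K$, and put $m=n^{3r}$.

For $a\mid m$ let $L_a$ be the subfield with $[L:L_a]=a$. Let $\Sigma_a$ consist of the archimedean places of $F$ and the finite places whose decomposition group contains $\Gal(L/L_a)$. Then $S\subset\Sigma_m\subset\Sigma_a$. The subgroups of $\Gal(L/F)$ are totally ordered, so every place outside $\Sigma_a$ splits completely in $L_a$. In particular, $L_a/F$ is unramified outside $\Sigma_a$.

\subsection{The inductive step}

\begin{lemma}\label{Step}
Let $n^3\mid a\mid m$. Let $\rho\colon\Gamma_{L_a}\to G/N_i$ be a lift of the natural map to $\Gal(K/F)$ that is unramified outside $\Sigma_a$. Then the restriction of $\rho$ to $\Gamma_{L_{a/n^3}}$ has a lift to $G/N_{i+1}$ that is unramified outside $\Sigma_{a/n^3}$.
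\end{lemma}
\begin{proof}
Put $M_1=L_{a/n^2}$, $M_2=L_{a/n^3}$ and $\Sigma=\Sigma_{a/n^3}$. Let $A=N_i/N_{i+1}$, with the Galois action given by $\rho$, and let $B=\Hom(A,\overline F^\times)$. Both modules are killed by $n$. By the choice of $K$, the action on $B$ also factors through $\rho$.

For a subfield $M$ of $M_2$ containing $L_a$, let $\Gamma_{M,\Sigma}$ be the Galois group of its maximal extension unramified outside $\Sigma$. We write $\Sha^j(M,-)$ for the subgroup of $H^j(\Gamma_{M,\Sigma},-)$ of classes that are trivial at all places above $\Sigma$. The obstruction to lifting $\rho$ is a class $o\in H^2(\Gamma_{L_a,\Sigma},A)$. We must show that it vanishes over $M_2$.

We first show that $o|_{M_1}$ lies in $\Sha^2(M_1,A)$. The archimedean places are complex and contribute nothing. At a finite place outside $\Sigma_a$, the homomorphism $\rho$ is unramified and hence lifts locally. At a finite place above $\Sigma_a$, the extension $M_1/L_a$ induces a local extension $k'/k$ of degree $n^2$. Let $k_0\subset k'$ be the fixed field of the inverse image of $\rho(\Gamma_{k'})$ in $\Gamma_k$. The degree $[k_0:k]$ is a power of $l$ dividing $|G|$, so $n$ divides $[k':k_0]$. The groups $\Gamma_{k_0}$ and $\Gamma_{k'}$ have the same invariants in $B$. Hence the norm $H^0(k',B)\to H^0(k_0,B)$ is multiplication by $[k':k_0]$, which is zero. By local Tate duality, the restriction $H^2(k_0,A)\to H^2(k',A)$ is zero, as required.

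It remains to show that the restriction $\Sha^2(M_1,A)\to\Sha^2(M_2,A)$ is zero. By Poitou--Tate duality \cite[Theorem I.4.10]{ADT}, $\Sha^2(M_j,A)$ is dual to $\Sha^1(M_j,B)$. By Shapiro's lemma and the functoriality of this duality, restriction is dual to the corestriction
\[
\Sha^1(M_2,B)\to\Sha^1(M_1,B).
\]

Put $H=\rho(\Gamma_L)$. The fixed field of $\rho^{-1}(H)$ is a subfield of $L$ whose degree over $L_a$ divides $n$, so it is contained in $M_1$. Therefore
\begin{equation}\label{SameImage}
\rho(\Gamma_{M_1})=\rho(\Gamma_{M_2})=\rho(\Gamma_L)=H.
\end{equation}
It follows that $U=\ker(\rho|_{\Gamma_{M_2}})$ surjects onto $\Gal(L/M_2)$.

Let $c$ be a cocycle representing an element of $\Sha^1(M_2,B)$, regarded as a cocycle of $\Gamma_{M_2}$. Its restriction to $U$ is a homomorphism. Choose a finite Galois extension of $M_2$ that contains $L$ and through which $\rho$ and $c$ factor. Let $g\in U$ map to a generator of $\Gal(L/M_2)$. By Chebotarev's theorem, $g$ acts on that extension as a Frobenius element at an unramified place of $M_2$. This place is inert in $L$, so it lies above $\Sigma$, and $c$ is a coboundary on its decomposition group. As $g$ acts trivially on $B$, we get $c(g)=0$.

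Such elements $g$ generate $U$. Hence $c$ vanishes on $U$, and its class is inflated from $H$. By \eqref{SameImage}, this class is the restriction of a class $c'\in H^1(\Gamma_{M_1,\Sigma},B)$. Its corestriction is $[M_2:M_1]c'=nc'=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Cyclic}}
The natural map $\Gamma_{L_m}\to G/N_0=\Gal(K/F)$ is unramified outside $\Sigma_m$. Applying Lemma \ref{Step} $r$ times gives a lift to $G/N_r=G$ over $L_1=L$.\qed

\begin{cor}
Fix finitely many varieties over $\FF$. For a set of primes $q$ of positive density, the Tannakian subcategory of $\cM$ that they generate has a fibre functor over $\QQ(\zeta_{4q})$.
\end{cor}
\begin{proof}
Apply Theorem \ref{Cyclic} to the gerbe of this subcategory over $F=\QQ(i)$. Let $p_1,\dots,p_t$ be the primes below $S$. For an odd prime $q$ different from the $p_j$, the extension $F(\zeta_q)/F$ is cyclic. Its local degrees at $S$ are divisible by $m$ as soon as every $p_j$ has order divisible by $2m$ modulo $q$.

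We find such $q$ as in \cite[Section 13.3]{Iak}. By Kummer theory \cite{PS}, there is an integer $c$ such that, for every $k$, the Galois group of $\QQ(\zeta_k,p_1^{1/k},\dots,p_t^{1/k})$ over $\QQ(\zeta_k)$ has index dividing $c$ in $\mu_k^t$. Take $k=2mc$. This Galois group then contains $(\zeta_k^c,\dots,\zeta_k^c)$. If an unramified prime $q$ has this element as a Frobenius, then $q\equiv1\pmod k$, and each $p_j^{(q-1)/k}$ has order $2m$ modulo $q$. By Chebotarev's theorem these primes have positive density.
\end{proof}

\end{document}
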